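\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}

\title[Invariant measures with no dimension dropping projections]{A category proof that there are ergodic $\times p$-invariant measures with no dimension dropping projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\geq2$ be an integer and let $0<s<1$. Algom (2026) showed that $\T^2$ carries an ergodic $\times p$-invariant measure of dimension $s$ giving mass $O(w^s)$ to all tubes of width $w$, so that none of its projections loses dimension. We give a short proof. In a large base, the tube bound follows from a closed convex condition which is exactly preserved by independent concatenation of words. One random sample of words then shows that a generic invariant measure satisfying this condition is ergodic and has dimension $s$.
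\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
The dimension of a Borel probability measure $\mu$ on $\R^d$ is
\[
\dim\mu:=\inf\{\dim_H A:\mu(A)>0\}.
\]
For a line $V\subset\R^2$ through the origin, write $\pi_V$ for the orthogonal projection onto $V$. If $\mu$ is a planar measure with $\dim\mu\leq1$, Marstrand's theorem gives $\dim\pi_V\mu=\dim\mu$ for almost all $V$; see \cite[Chapter 9]{Mattila}. When $\mu$ is invariant under multiplication by an integer, the rational directions are natural candidates for exceptions, since in these directions different digit strings have the same projection. Algom \cite{Algom2026} recently found ergodic invariant measures with no exceptions at all. The purpose of this paper is to give a simpler proof of his theorem.

\subsection{Main results}
Let $T_p(x)=px\bmod\mathbb Z^2$ on $\T^2$. In all Euclidean statements we identify $\T^2$ with $[0,1)^2$. A \emph{tube} $T$ of width $w(T)=w>0$ is the open $w/2$-neighbourhood of a line in $\R^2$.

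\begin{thm}[{\cite[Theorem 1.1]{Algom2026}}]\label{thm:main}
For every integer $p\geq2$ and every $0<s<1$ there are an ergodic $T_p$-invariant probability measure $\mu$ on $\T^2$ and a constant $C\geq1$ such that
\[
\dim\mu=s\quad\text{and}\quad\mu(T)\leq Cw(T)^s\ \text{ for all tubes }T\subset\R^2.
\]
Moreover, $\dim\pi_V\mu=s$ for all $V$.
\end{thm}

We deduce this from a genericity statement in a base $b$, which will be a power of $p$. Let $\A_b:=\{0,\ldots,b-1\}^2$, let $\sigma$ be the shift on $\A_b^\N$, and let $\mathcal M$ be the space of $\sigma$-invariant probability measures with the weak-$*$ topology. A word $u\in\A_b^m$ determines a cylinder $[u]$, a homothety $f_u$, and a \emph{closed} square $Q_u$ of \emph{level} $m$:
\[
f_u(x):=b^{-m}x+\sum_{n=1}^m b^{-n}u_n,\qquad Q_u:=f_u([0,1]^2).
\]
Let $\K$ be the set of $\nu\in\mathcal M$ such that
\begin{equation}\label{eq:K}
\sum_{u\in\A_b^m:\ Q_u\cap\ell\neq\varnothing}\nu([u])\leq b^{-sm}
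\quad\text{for all $m\geq1$ and all lines }\ell\subset\R^2.
\end{equation}

\begin{thm}\label{thm:generic}
Let $0<s<1$ and let $b\geq 2$ be an integer with $b^{1-s}>3$. Then $\K$ is nonempty and compact, and the ergodic measures in $\K$ of entropy $s\log b$ form a dense $G_\delta$ subset of $\K$.
\end{thm}

\subsection{Prior results and general context}
The question whether some projection must lose dimension was raised in \cite{Algom2021}. Without invariance, measures with the tube bound of Theorem~\ref{thm:main} were constructed by Orponen \cite{Orponen}. The endpoint $s=1$ is ruled out by work of Py\"or\"al\"a, Shmerkin, Suomala and Wu \cite{PSSW}.

The proof in \cite{Algom2026} follows Grillenberger \cite{Grillenberger} in building an infinite hierarchy of libraries of words, each pruned from the balanced concatenations of the previous one. We borrow three ideas from that proof: to control all internal windows of a word, to estimate a concatenation one piece at a time, and to select words at random using a large deviation estimate and a union bound. There, each piece of a concatenation costs a constant factor \cite[Lemma 4.1]{Algom2026}. The loss is paid for by a sequence of exponents $t_k\downarrow s$, and intermediate scales and block boundaries require further estimates. With condition \eqref{eq:K} there is no loss, and Baire's theorem takes the place of the hierarchy. Thus we need no induction on scales, auxiliary exponents, balancing or boundary estimates. The measure of \cite{Algom2026} lives on a uniquely ergodic subshift; this feature is not part of Theorem~\ref{thm:main}, and our argument does not provide it.

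Category arguments for ergodic measures go back to Parthasarathy \cite{Parthasarathy}, and approximation by independent blocks with a random starting point is equally classical. Theorem~\ref{thm:generic} has the same form as a result of Li and Oprocha \cite{LiOprocha}: for systems such as the full shift, a generic invariant measure of entropy at least $c$ is ergodic and has entropy $c$. Our task is to carry out the approximation without leaving $\K$.

\subsection{Proof sketch}
By Baire's theorem, it is enough to approximate each $\nu\in\K$ by ergodic members of $\K$ with entropy close to $s\log b$. Adding a little of the uniform measure improves \eqref{eq:K} by a constant factor. We then draw about $N^2b^{sN}$ words of length $N$ from $\nu$. Only $e^{O(N)}$ instances of \eqref{eq:K} concern these words, and the sample violates any one of them with probability at most $e^{-cN^2}$. An independent concatenation of words from the sample, with a random starting point, is the required approximation.

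\subsection{Organization}
Section~\ref{sec:prelim} contains three elementary lemmas on lines and squares. In Section~\ref{sec:main} we state the approximation result and deduce both theorems from it. It is proved in Section~\ref{sec:approx}.

\section{Preliminaries}\label{sec:prelim}
Fix $0<s<1$ and an integer $b$ with $b^{1-s}>3$. The coding map $\Pi(\omega):=\sum_{n\geq1}b^{-n}\omega_n$ satisfies $\Pi(\omega)\in Q_{\omega_1\cdots\omega_m}$ for all $m$, and $\Pi\circ\sigma=T_b\circ\Pi$ modulo $\mathbb Z^2$.

Besides the theorems of Baire and Shannon--McMillan--Breiman, we use the following textbook facts; see \cite{Walters} for the ergodic theory.

\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F:top} The space $\mathcal M$ is compact and metrizable, and its topology is generated by the maps $\nu\mapsto\nu([u])$. The ergodic measures are its extreme points, and so form a $G_\delta$ set. The entropy
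\[
h(\nu)=\inf_{n\geq1}\ -\frac1n\sum_{u\in\A_b^n}\nu([u])\log\nu([u])
\]
is upper semicontinuous, being an infimum of continuous functions.

\item\label{F:avg} If $\eta$ is invariant and ergodic for a power $S^n$ of a map $S$, then $\bar\eta:=\frac1n\sum_{j=0}^{n-1}S^j\eta$ is invariant and ergodic for $S$. Indeed, $S^{-1}A=A$ implies $\bar\eta(A)=\eta(A)\in\{0,1\}$.

\item\label{F:chernoff} (Chernoff's bound.) If $Z$ is binomial, $\mathbb EZ\leq a$ and $0<\varepsilon\leq1$, then $\mathbb P(Z>(1+\varepsilon)a)\leq e^{-\varepsilon^2a/3}$. This follows from Markov's inequality and $\mathbb E(1+\varepsilon)^Z\leq e^{\varepsilon a}$.
\end{enumerate}

\begin{definition}
Let $\theta$ be a probability measure on $\A_b^N$ or on $\A_b^\N$. A \emph{window} is a nonempty finite interval $I$ of coordinates, and $\omega_I$ is the subword of $\omega$ in these coordinates. Put
\[
\tau_I(\theta):=\sup_{\ell}\ \theta\{\omega:Q_{\omega_I}\cap\ell\neq\varnothing\},
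\]
where $\ell$ ranges over all lines. We call $\theta$ \emph{spread} if $\tau_I(\theta)\leq b^{-s|I|}$ for all windows $I$.
\end{definition}

Thus $\K$ is the set of spread measures in $\mathcal M$. Note that $\tau_I$ is a convex function of $\theta$, and that shifts and convex combinations of spread measures on $\A_b^\N$ are spread.

The first lemma is the reason for working with squares that meet a line, rather than with points that lie in a tube.

\begin{lemma}\label{lem:product}
Suppose that a window $I$ is divided into consecutive windows $I_1,\ldots,I_k$, and that $\omega_{I_1},\ldots,\omega_{I_k}$ are independent under $\theta$. Then
\[
\tau_I(\theta)\leq\tau_{I_1}(\theta)\cdots\tau_{I_k}(\theta).
\]
\end{lemma}

\begin{proof}
It suffices to treat $k=2$. Put $u=\omega_{I_1}$ and $v=\omega_{I_2}$. We have $Q_{uv}=f_u(Q_v)\subset Q_u$. So if $Q_{uv}$ meets a line $\ell$, then $Q_u$ meets $\ell$ and $Q_v$ meets the line $f_u^{-1}\ell$. The first event has probability at most $\tau_{I_1}(\theta)$. Conditionally on $u$, the second has probability at most $\tau_{I_2}(\theta)$.
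\end{proof}

The second lemma is folklore in combinatorial geometry.

\begin{lemma}\label{lem:lines}
Let $m\geq1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item A line meets at most $3b^m$ squares of level $m$.
\item There is a set $\mathcal L_m$ of at most $b^{8m}$ lines such that, for any line $\ell$, some $\ell'\in\mathcal L_m$ meets all the squares of level $m$ that $\ell$ meets.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By symmetry we may assume that the slope is at most $1$ in absolute value. The line then meets at most three squares in each of the $b^m$ columns.

(b) Call the corners of the level-$m$ squares \emph{vertices}, and let $\mathcal L_m$ consist of the lines through at least two vertices. Then $|\mathcal L_m|\leq(b^m+1)^4\leq b^{8m}$. If $\ell$ contains no vertex, translate it until it first contains one. If it now contains only one, rotate it about this vertex until it first contains another. We arrive at a line $\ell'\in\mathcal L_m$, and during the motion no vertex crosses or leaves the line. If a square misses $\ell'$, its four corners lie strictly on one side of $\ell'$. They then lie strictly on one side of $\ell$, so the square misses $\ell$.
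\end{proof}

\begin{lemma}\label{lem:tubes}
If $\nu\in\K$, then $\Pi\nu(T)\leq2b\,w(T)^s$ for every tube $T$.
\end{lemma}

\begin{proof}
The claim is trivial if $w:=w(T)>1/b$. Otherwise take $m\geq1$ with $b^{-m-1}<w\leq b^{-m}$. A closed square of level $m$ has width at least $w$ in every direction, so it is not contained in $T$. If it meets $T$, it therefore meets one of the two lines bounding $T$. By \eqref{eq:K}, $\Pi\nu(T)\leq2b^{-sm}\leq2b\,w^s$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Approximation, and the generic measure}
Let $\lambda$ be the uniform Bernoulli measure on $\A_b^\N$, and put $\kappa:=3b^{s-1}<1$. By Lemma~\ref{lem:lines}(a), for every window $I$,
\begin{equation}\label{eq:uniform}
\tau_I(\lambda)\leq3b^{-|I|}\leq\kappa\,b^{-s|I|}.
\end{equation}
Hence $\lambda\in\K$. Each inequality in \eqref{eq:K} is a closed condition, so $\K$ is a nonempty compact metrizable space. The following is proved in Section~\ref{sec:approx}.

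\begin{proposition}\label{prop:dense}
For every $\delta>0$, the set
\[
\mathcal G_\delta:=\{\nu\in\K:\ \nu\text{ is ergodic and }h(\nu)<s\log b+\delta\}
\]
is dense in $\K$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
By \ref{F:top}, each $\mathcal G_{1/k}$ is a countable intersection of open subsets of $\K$. By Proposition~\ref{prop:dense} and Baire's theorem, $\bigcap_{k\geq1}\mathcal G_{1/k}$ is a dense $G_\delta$ subset of $\K$. It consists of the ergodic $\nu\in\K$ with $h(\nu)\leq s\log b$. Finally, every $\nu\in\K$ has $h(\nu)\geq s\log b$, because \eqref{eq:K} gives $\nu([u])\leq b^{-sm}$ for all $u\in\A_b^m$.
\end{proof}

\subsection{Conclusion of the proof}
Given $p$ and $s$, choose $r\geq1$ such that $b:=p^r$ satisfies $b^{1-s}>3$. Take an ergodic $\nu\in\K$ with $h(\nu)=s\log b$, and let $\mu_0:=\Pi\nu$. By Lemma~\ref{lem:tubes}, $\mu_0$ vanishes on lines. In particular it is carried by $[0,1)^2$, and as a measure on $\T^2$ it is invariant and ergodic for $T_b=T_p^r$. By \ref{F:avg},
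\[
\mu:=\frac1r\sum_{j=0}^{r-1}T_p^j\mu_0
\]
is invariant and ergodic for $T_p$.

For $0\leq j<r$, the map $T_p^j$ is a homothety of ratio $p^j$ on each of $p^{2j}\leq b^2$ half-open squares partitioning $[0,1)^2$. So the preimage of $T\cap[0,1)^2$, for a tube $T$, is covered by at most $b^2$ tubes of width at most $w(T)$. Lemma~\ref{lem:tubes} gives
\begin{equation}\label{eq:tube}
\mu(T)\leq Cw(T)^s,\qquad C:=2b^3.
\end{equation}

We turn to the dimensions. By the Shannon--McMillan--Breiman theorem, for $\nu$-almost every $\omega$,
\[
\mu_0\bigl(B(\Pi(\omega),2b^{-m})\bigr)\geq\nu([\omega_1\cdots\omega_m])=b^{-sm+o(m)}.
\]
Thus $\mu_0(B(x,\rho))\geq\rho^{s+o(1)}$ as $\rho\to0$, for $\mu_0$-almost every $x$. Since $\mu_0$ vanishes on lines, $T_p^j$ is a homothety near almost every $x$. For such $x$, small $\rho$ and $0\leq j<r$,
\[
\mu\bigl(B(T_p^jx,p^j\rho)\bigr)\geq r^{-1}\mu_0(B(x,\rho)).
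\]
Hence $\mu(B(y,\rho))\geq\rho^{s+o(1)}$ for $\mu$-almost every $y$. For any $V$, the set $\pi_V^{-1}B(\pi_Vy,\rho)$ is a tube of width $2\rho$ containing the open ball $B(y,\rho)$. So, by \eqref{eq:tube},
\[
\rho^{s+o(1)}\leq\mu(B(y,\rho))\leq\pi_V\mu\bigl(B(\pi_Vy,\rho)\bigr)\leq C(2\rho)^s.
\]
Both $\mu$ and $\pi_V\mu$ therefore have local dimension $s$ almost everywhere. This implies $\dim\mu=\dim\pi_V\mu=s$ (see \cite[Chapter 10]{Falconer}), and proves Theorem~\ref{thm:main}. \qed

\section{Random libraries: proof of Proposition~\ref{prop:dense}}\label{sec:approx}
Fix $\delta>0$ and a nonempty relatively open set $\mathcal U\subset\K$. We find a measure in $\mathcal U\cap\mathcal G_\delta$.

\medskip
\noindent\textbf{Step 1: making the inequalities strict.}
Take $\nu'\in\mathcal U$ and put $\nu:=(1-t)\nu'+t\lambda$. By convexity and \eqref{eq:uniform}, $\tau_I(\nu)\leq(1-t+t\kappa)b^{-s|I|}$. Fixing a small $t>0$, we get $\nu\in\mathcal U$ and $0<\varepsilon\leq1$ such that
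\begin{equation}\label{eq:slack}
\tau_I(\nu)\leq\frac{b^{-s|I|}}{1+\varepsilon}\quad\text{for all windows }I.
\end{equation}

\medskip
\noindent\textbf{Step 2: a random library is spread.}
Let $N$ be large and $M:=\lceil N^2b^{sN}\rceil$. Let $W^1,\ldots,W^M\in\A_b^N$ be independent random words, each distributed as $\omega_1\cdots\omega_N$ under $\nu$, and let $\theta_N:=\frac1M\sum_{i=1}^M\delta_{W^i}$ be their empirical measure. Repetitions are allowed.

Fix a window $I\subset\{1,\ldots,N\}$ and a line $\ell\in\mathcal L_{|I|}$. The number $Z$ of indices $i$ for which $Q_{W^i_I}$ meets $\ell$ is binomial. By \eqref{eq:slack},
\[
\mathbb EZ\leq a:=\frac{Mb^{-s|I|}}{1+\varepsilon},\qquad\text{and}\qquad a\geq\frac{N^2}2.
\]
So \ref{F:chernoff} gives $\mathbb P(Z/M>b^{-s|I|})\leq e^{-\varepsilon^2N^2/6}$. There are at most $N^2b^{8N}$ pairs $(I,\ell)$, and by Lemma~\ref{lem:lines}(b) no other lines need be tested. Hence
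\begin{equation}\label{eq:spread}
\mathbb P(\theta_N\text{ is not spread})\leq N^2b^{8N}e^{-\varepsilon^2N^2/6}\longrightarrow0\quad\text{as }N\to\infty.
\end{equation}

\medskip
\noindent\textbf{Step 3: independent concatenation.}
Given the sample, let $\beta_N$ be the law on $\A_b^\N$ of an infinite concatenation of independent words with law $\theta_N$, and set
\[
\nu_N:=\frac1N\sum_{j=0}^{N-1}\sigma^j\beta_N.
\]
Since $\beta_N$ is a Bernoulli measure for $\sigma^N$, \ref{F:avg} shows that $\nu_N$ is $\sigma$-invariant and ergodic.

Suppose that $\theta_N$ is spread. Cutting a window at the multiples of $N$ divides it into pieces which are independent under $\beta_N$, each lying within one block. By Lemma~\ref{lem:product}, $\beta_N$ is spread. Hence so are its shifts and their average, and $\nu_N\in\K$.

A word of length $kN$ with positive $\nu_N$-measure is determined by a shift $j<N$ and $k+1$ words of the sample. There are at most $NM^{k+1}$ such words. Letting $k\to\infty$, we obtain, for all large $N$,
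\[
h(\nu_N)\leq\frac{\log M}{N}<s\log b+\delta.
\]
Together with \eqref{eq:spread}, this shows that $\mathbb P(\nu_N\in\mathcal G_\delta)\to1$.

\medskip
\noindent\textbf{Step 4: the measure $\nu_N$ is close to $\nu$.}
Fix $u\in\A_b^m$ and let $N\geq m$. For $W\in\A_b^N$, let $\phi(W)\in[0,1]$ be the number of occurrences of $u$ in $W$, divided by $N$. Only $m-1$ of the $N$ shifts in the definition of $\nu_N([u])$ involve two blocks, so
\[
\Bigl|\nu_N([u])-\frac1M\sum_{i=1}^M\phi(W^i)\Bigr|\leq\frac mN.
\]
The average here has variance at most $1/M$. Since $\nu$ is invariant, its mean is $\frac{N-m+1}{N}\nu([u])$. Therefore
\[
\mathbb E\bigl|\nu_N([u])-\nu([u])\bigr|\leq\frac{2m}N+\frac1{\sqrt M}\longrightarrow0.
\]
By \ref{F:top}, $\mathcal U$ contains all measures in $\K$ that are close enough to $\nu$ on a certain finite set of cylinders. Combining this with Step 3, we conclude that $\mathbb P(\nu_N\in\mathcal U\cap\mathcal G_\delta)\to1$. In particular, $\mathcal U\cap\mathcal G_\delta\neq\varnothing$. \qed

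\end{document}
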